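# The pressure of a resonant two-component Fermi gas is analytic across all Efimov thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two species of fermions with a zero-range interspecies interaction of arbitrary scattering length, the three-body parameter being set by a three-body hard core. We prove that, at any temperature and at small enough fugacities, the pressure is analytic in the mass ratio $\alpha$. Every cluster coefficient extends holomorphically to all complex masses of positive real part. The dilute gas thus has no phase transition, of finite or infinite order, at the three-body Efimov threshold $\alpha_c\simeq13.6069$ or at any other one. Smoothness at $\alpha_c$ was previously known for the third coefficient at unitarity. We recover the scaling law of that coefficient for any core shape, and we show that its zero-range expression has an essential singularity, which the hard core removes.

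## Introduction

The cluster expansion reduces the equation of state of a dilute quantum gas to a sequence of few-body problems. For the unitary Fermi gas it is one of the few controlled tools, and its third order [1] has been confirmed with cold atoms [2].

With unequal masses, these few-body problems change in nature at critical mass ratios. An Efimov effect sets in at $\alpha_c\simeq13.6069$ for 2+1 fermions [3], at $13.384$ for 3+1 fermions [4] and at $13.279$ for 4+1 fermions [5]. In the scale-invariant model the thresholds show up as singularities. The coefficient $b_{2,1}$ has an infinite slope at $\alpha_c$ [6,7]. According to the conjectured fourth-order formula of Endo and Castin [8], so do $b_{3,1}$ at $13.384$ and $b_{2,2}$ at $\alpha_c$. Taken literally, this means phase transitions at arbitrarily low density.

Gao, Endo and Castin [7] removed the first singularity. They showed that the three-body parameter matters on both sides of $\alpha_c$, and that it makes $b_{2,1}$ infinitely differentiable at unitarity. A similar four-body parameter is suggested for $b_{3,1}$ in [8]. This does not yet exclude a transition. The pressure involves all the coefficients, and their sum must be controlled. Moreover, a smooth function can have an essential singularity, which is the usual signature of a loss of scale invariance [9]. We shall see that the formula of [7] has one.

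Convergent cluster expansions are classical for quantum gases with ordinary pair potentials [10]. They rest on the Wiener measure, which requires real masses and does not incorporate contact conditions. Hamiltonians with contact conditions and a three-body regularization have been constructed [11], but we know of no result on the mass dependence of their pressure.

Here we settle the question for a three-body hard core [12], one of the microscopic models invoked in [7]. We prove analyticity of the full pressure, for all mass ratios and scattering lengths.

## The cluster expansion

Consider $n=n_1+n_2$ fermions of masses $m_1,m_2$, with $\alpha=m_1/m_2$. Unlike particles obey the Bethe-Peierls condition with a fixed real $1/a$. Like particles have no binary interaction. For two particles $i,j$ of one species and a particle $k$ of the other, $(\mathbf r_i-\mathbf r_k,\mathbf r_j-\mathbf r_k)$ is excluded from a closed set $\mathcal C$. This core is symmetric in $i,j$, is held fixed when the masses vary, and satisfies

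$$\{\max(r_{ik},r_{jk})\le r_0\}\subset\mathcal C\subset\{\max(r_{ik},r_{jk})<d\}\tag{1}$$

for some lengths $0<r_0<d$. Its shape is otherwise arbitrary, and may differ for the two kinds of triples. Let $\Omega$ be the open set of allowed configurations, pair contacts included. In $\Omega$, *no particle has two partners of the other species within a distance $r_0$*.

We impose the contact condition through a weight, as in [13]. Choose a smooth $f>0$ on $(0,\infty)$, proportional to $1/r-1/a$ near zero and equal to $1$ for $r\ge r_0/2$. Then $v=(rf)''/(rf)$ is bounded by a constant $v_0$. Write the wavefunction as $\psi=\phi g$, where $\phi=\prod f(r_{ik})$ runs over unlike pairs.

In $\Omega$ the nontrivial factors of $\phi$ involve disjoint pairs. Away from contacts, therefore, $\nabla_i^2\phi=U_i\phi$, with $U_i=\sum_kv(r_{ik})$ and $|U_i|\le v_0$. With $\beta=1/k_BT$, we define $\beta H$ on $L^2(\Omega,\phi^2)$ by closing the form

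$$Q_w[g]=\sum_{i=1}^n w_i\int_\Omega\phi^2\left(|\nabla_ig|^2-U_i|g|^2\right),\tag{2}$$

taken on smooth functions with compact support in $\Omega$ and in the container. Here $w_i$ equals $w_\sigma=\beta\hbar^2/2m_\sigma$ for a particle of species $\sigma$.

Since $rf$ has a nonzero limit at $r=0$, the natural boundary condition in the $s$-wave of a pair is $\partial_rg=0$. This gives $r\psi\propto1-r/a+o(r)$, as required. The choice of $f$ is immaterial, because the ratio of two choices is smooth and constant near zero.

Masses and temperature enter (2) only through $w=(w_1,w_2)$, and they do so linearly. For $\operatorname{Re}w_\sigma>0$ the forms are sectorial and have a common domain, so $e^{-\beta H}$ is holomorphic in $w$ [14].

Let $\Xi_\Lambda$ be the grand partition function, at fugacities $z_1,z_2$, in a hard-wall cube $\Lambda$ whose side is a multiple of $d$. As in [7] we write

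$$\beta P\lambda_r^3=\sum_{n_1,n_2}b_{n_1,n_2}z_1^{n_1}z_2^{n_2},\qquad\lambda_r^2=4\pi(w_1+w_2).\tag{3}$$

**Theorem 1.** *Let $\mathcal W$ be a compact subset of $\{\operatorname{Re}w_1>0,\ \operatorname{Re}w_2>0\}$. There is $z_0>0$ such that, for $w\in\mathcal W$ and $|z_\sigma|\le z_0$, $\Xi_\Lambda$ does not vanish and $\ln\Xi_\Lambda/\mathrm{vol}(\Lambda)$ converges uniformly as $\Lambda\to\mathbb R^3$. The limit $\beta P$ is bounded by $d^{-3}$ and is jointly holomorphic in $(w,z_1,z_2)$ in the interior of this set. Consequently each $b_{n_1,n_2}$ is holomorphic for all $\operatorname{Re}w_\sigma>0$, and on $\mathcal W$*

$$|b_{n_1,n_2}|\le|\lambda_r/d|^3\,z_0^{-n_1-n_2}.\tag{4}$$

Since $\alpha=w_2/w_1$, the dilute-gas pressure is real-analytic on any compact interval of positive mass ratios, whatever thresholds it contains.

For the proof, divide space into closed cubic *cells* of side $d$. For a finite set $Y$ of cells, let $|Y|$ be their number and $D(Y)$ the interior of their union. We call $Y$ connected if this union is connected.

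Given $\mathbf Y=(Y_1,\dots,Y_n)$, let $G_{\mathbf Y}(w)$ be $e^{-\beta H}$ for labelled particles, with particle $i$ confined to $D(Y_i)$. We extend it by zero outside that region, and define

$$\Delta_{\mathbf X}(w)=\sum_{Y_i\subset X_i}(-1)^{|\mathbf X|-|\mathbf Y|}\,G_{\mathbf Y}(w),\qquad|\mathbf X|=\sum_i|X_i|.\tag{5}$$

By inclusion-exclusion, the propagator in $\Lambda$ is the sum of $\Delta_{\mathbf X}$ over all $X_i\subset\Lambda$.

We shall show that $\Delta_{\mathbf X}$ is exponentially small in $|\mathbf X|$. For real masses this follows from a path integral. We then transfer the bound to complex masses by the maximum principle, an idea used for classical systems by Lebowitz and Penrose [15]. Constants $C$ may change from line to line, but never depend on $n$ or on the sets of cells.

## Case of real masses: path estimates

**Lemma 1.** *For $w_1,w_2$ in a compact subset of $(0,\infty)$, $\operatorname{Tr}G_{\mathbf Y}(w)\le C^n\prod_i|Y_i|$.*

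*Proof.* Dropping the $U_i$ costs a factor $C^n$. Cut every cell into the same number of small cubes, of diameter at most $r_0/4$, and assign one small cube to each particle. There are at most $C^n\prod|Y_i|$ assignments.

Call an unlike pair *close* if its two cubes are less than $r_0/2$ apart. Its separation is then below $r_0$ throughout the product of cubes. If a particle belongs to two close pairs, that product lies in the core and carries no state. Otherwise $\phi^2$ is a product over disjoint close pairs.

Now extend $g$ by zero into the core, and release all continuity and boundary conditions. By the min-max principle this increases the trace. On each product of cubes the problem factorizes into one-particle Neumann problems and two-particle Neumann problems with weight $f^2$. Only finitely many types occur, so it suffices to show that each two-particle trace is finite.

On a close pair of cubes, $f^2$ is comparable to $r^{-2}$. Subdivide both cubes into cubes of side $\eta$. On each resulting product, with $\bar g$ the ordinary mean of $g$,

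$$\int r^{-2}|g-\bar g|^2\le C\eta^2\int r^{-2}|\nabla g|^2.\tag{6}$$

Indeed, if the two cubes do not touch, $r^{-2}$ varies by a bounded factor and (6) is Poincaré's inequality. If they touch, Hardy's inequality bounds the left side by $C\int(|\nabla g|^2+\eta^{-2}|g-\bar g|^2)$. This is at most $C\int|\nabla g|^2$, and (6) follows from $r\le2\sqrt3\,\eta$.

By (6), at most $O(\eta^{-6})$ eigenvalues lie below $\eta^{-2}/C$. The trace is therefore finite. ∎

**Lemma 2.** *Let $0<w_\sigma\le\bar w$. Then $\Delta_{\mathbf X}(w)=0$ unless all the $X_i$ are nonempty and connected. For every $\kappa>0$,*

$$\|\Delta_{\mathbf X}(w)\|\le C(\kappa,\bar w)^n\,e^{-\kappa|\mathbf X|}.\tag{7}$$

*Proof.* Take a closed box of $\mathbb R^{3n}$ containing all the cells concerned in its interior. Give it the weight $\rho=\phi^2$ on $\Omega$ and $\rho=1$ elsewhere. This weight is integrable and bounded below by a positive number. The closure of $\sum_iw_i\int\rho|\nabla_ig|^2$ on smooth functions is thus a regular, strongly local Dirichlet form, and it vanishes on constants. It defines a reversible diffusion $\mathbf r(t)$ of infinite lifetime.

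Killing this diffusion when it leaves an open set imposes the Dirichlet condition on that set ([16], Sec. 4.4). Let $\mathbb E_\rho$ be the path integral with initial measure $\rho$, and let $T_i$ be the set of cells touched by particle $i$ during $0\le t\le1$. That particle stays in $D(Y_i)$ exactly when $T_i\subset Y_i$. The Feynman-Kac formula and (5) then give

$$\langle g',\Delta_{\mathbf X}g\rangle=\mathbb E_\rho\Big[\overline{g'(\mathbf r(0))}\,g(\mathbf r(1))\,e^{\int_0^1\sum_iw_iU_i\,dt}\;\mathbf 1_{\text{path}\subset\Omega}\prod_i\mathbf 1_{T_i=X_i}\Big].\tag{8}$$

Paths are continuous, so the first claim follows.

The drift of the diffusion is singular, but the Lyons-Zheng decomposition ([17]; [16], Sec. 5.7) eliminates it:

$$\mathbf r_i(t)-\mathbf r_i(0)=\tfrac12\mathbf W_i(t)+\tfrac12\big[\widehat{\mathbf W}_i(1-t)-\widehat{\mathbf W}_i(1)\big].\tag{9}$$

Here $\mathbf W_i$ is the martingale part of $\mathbf r_i$, and $\widehat{\mathbf W}_i$ is that of the time-reversed path. The brackets of the components of the $\mathbf W_i$ are diagonal and equal to $2w_it$, whatever $\rho$ is. Hence the $\mathbf W_i$ are independent Brownian motions, independent of $\mathbf r(0)$. Likewise the $\widehat{\mathbf W}_i$ are independent Brownian motions, independent of $\mathbf r(1)$.

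For a path on $[0,1]$, let $\mathcal N$ be the largest number of non-overlapping time intervals over each of which some Cartesian component changes by at least $d$. The path splits into at most $\mathcal N+1$ pieces, each contained in a cube of side $2d$. Each piece touches at most 64 cells. Equation (9) gives $\mathcal N(\mathbf r_i)\le\mathcal N(\mathbf W_i)+\mathcal N(\widehat{\mathbf W}_i)$, so that

$$|T_i|\le64\big[1+\mathcal N(\mathbf W_i)+\mathcal N(\widehat{\mathbf W}_i)\big].\tag{10}$$

For a Brownian motion, let $\tau_1<\tau_2<\dots$ be the successive times at which some component has moved by $d/3$ since the previous such time. Every interval counted by $\mathcal N$ contains one of them in its interior. For $\nu>0$, the exit-time law of an interval gives

$$\operatorname{Prob}(\mathcal N\ge k)\le e^{\nu}\big(\mathbb E\,e^{-\nu\tau_1}\big)^k\le e^\nu\left[\frac{3}{\cosh\big(\frac d3\sqrt{\nu/w_i}\big)}\right]^k.$$

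For $q>0$ and $\nu=9w_i(q+3)^2/d^2$, the bracket is at most $e^{-q}/2$. Summing over $k$,

$$\mathbb E\,e^{q\mathcal N}\le2\exp[9\bar w(q+3)^2/d^2].\tag{11}$$

In (8), bound each $\mathbf 1_{T_i=X_i}$ by $e^{\kappa(|T_i|-|X_i|)}$ and use (10). Following Takeda [17], apply the Cauchy-Schwarz inequality, grouping $g'$ with the $\mathbf W_i$ and $g$ with the $\widehat{\mathbf W}_i$. Independence yields

$$|\langle g',\Delta_{\mathbf X}g\rangle|\le\|g'\|\,\|g\|\,e^{n(v_0\bar w+64\kappa)}\,e^{-\kappa|\mathbf X|}\prod_i\mathbb E\,e^{128\kappa\mathcal N(\mathbf W_i)}.$$

With (11), this is (7). ∎

## Case of complex masses: interpolation

Let $\|\cdot\|_1$ denote the trace norm.

**Lemma 3.** *For every $\mathcal W$ as in Theorem 1 and every $\kappa>0$, there is $A$ such that*

$$\|\Delta_{\mathbf X}(w)\|_1\le A^ne^{-\kappa|\mathbf X|}\qquad(w\in\mathcal W).\tag{12}$$

*Moreover $\Delta_{\mathbf X}(w)=0$ unless all the $X_i$ are nonempty and connected.*

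*Proof.* The last statement follows from Lemma 2 by analytic continuation. We prove (12) in three steps.

(i) *Operator norm.* Since $\operatorname{Re}Q_w=Q_{\operatorname{Re}w}$, we have $\|G_{\mathbf Y}(w)\|\le\exp(nv_0\max_\sigma\operatorname{Re}w_\sigma)$. So $\|\Delta_{\mathbf X}\|\le C^n2^{|\mathbf X|}$ whenever $\operatorname{Re}w$ is bounded, however large $\operatorname{Im}w$ may be.

Write $w=u+iu'$, and choose $\epsilon>0$ such that $\epsilon|u'_\sigma|\le u_\sigma/2$ on $\mathcal W$. On the half-strip $|\operatorname{Re}\xi|\le\epsilon$, $\operatorname{Im}\xi\ge0$, the real part of $u_\sigma+\xi u'_\sigma$ stays between $u_\sigma/2$ and $3u_\sigma/2$. For unit vectors $g,g'$ and any $\kappa'>0$, the function

$$F(\xi)=\langle g',\Delta_{\mathbf X}(u+\xi u')g\rangle\,\exp\!\big(\kappa'|\mathbf X|\,e^{i\pi\xi/2\epsilon}\big)$$

is therefore holomorphic and bounded there.

On the vertical sides the exponential has modulus one, so $|F|\le C^n2^{|\mathbf X|}$. On the base the masses are real, and Lemma 2 with the rate $\kappa'$ gives $|F|\le C^n$. The Phragmén-Lindelöf principle, applied at $\xi=i$, gives

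$$\|\Delta_{\mathbf X}(w)\|\le C^n\big(2e^{-\theta\kappa'}\big)^{|\mathbf X|},\qquad\theta=e^{-\pi/2\epsilon}.\tag{13}$$

The smallness of $\theta$ is harmless, because $\kappa'$ is arbitrary.

(ii) *Singular values.* Let $\mu_j$ be the singular values of $G_{\mathbf Y}(w)$, in decreasing order. Let $e_j$ be the eigenvalues of $Q_{\operatorname{Re}w}$ in the same region, in increasing order.

Evolve $k$ orthonormal vectors with $e^{-t\beta H}$. The logarithmic derivative of the volume they span is minus the trace of $\operatorname{Re}Q_w$ on their span. This is at most $-(e_1+\dots+e_k)$. Hence $\mu_1\cdots\mu_k\le e^{-e_1-\dots-e_k}$ for all $k$, as is known for matrices [18]. Weyl's majorization lemma [18] and Lemma 1 give

$$\sum_j\mu_j^{1/2}\le\sum_je^{-e_j/2}=\operatorname{Tr}G_{\mathbf Y}(\tfrac12\operatorname{Re}w)\le C^n\prod_i|Y_i|\le C^n2^{|\mathbf Y|}.$$

The quantity $\sum_j\mu_j^{1/2}$ is subadditive in the operator [18]. The $2^{|\mathbf X|}$ terms of (5) thus give $\sum_j\mu_j(\Delta_{\mathbf X})^{1/2}\le C^n4^{|\mathbf X|}$.

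(iii) *Trace norm.* Combining the two steps,

$$\|\Delta_{\mathbf X}\|_1\le\|\Delta_{\mathbf X}\|^{1/2}\sum_j\mu_j(\Delta_{\mathbf X})^{1/2}\le C^n\big(4\sqrt2\,e^{-\theta\kappa'/2}\big)^{|\mathbf X|}.$$

A large enough $\kappa'$ proves (12). ∎

## Summing the cluster expansion

We now prove Theorem 1. Let $\pi$ run over the permutations within each species, and let $P_\pi$ be the associated unitary operators. Then

$$\Xi_\Lambda=\sum_{n_1,n_2}\frac{z_1^{n_1}z_2^{n_2}}{n_1!\,n_2!}\sum_{X_i\subset\Lambda}\sum_\pi\operatorname{sgn}(\pi)\operatorname{Tr}[P_\pi\Delta_{\mathbf X}].\tag{14}$$

Each trace is holomorphic in $w$, since $\Delta_{\mathbf X}$ is holomorphic and locally bounded in trace norm. Because $\Delta_{\mathbf X}$ acts within $\prod D(X_i)$, the trace vanishes unless $X_i$ and $X_{\pi(i)}$ share a cell for every $i$.

Split $\bigcup_iX_i$ into its connected components. Each $X_i$ lies in one component, and distinct components are at least $d$ apart. By (1), the domain, the weight and the form (2) then separate. So all the $G_{\mathbf Y}$ in (5), and hence $\Delta_{\mathbf X}$, factorize over the components. The contributing permutations preserve the components. Summing over the distribution of particle labels gives a polymer partition function,

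$$\Xi_\Lambda=\sum_{\{S_1,\dots,S_p\}}\ \prod_{j=1}^p\zeta(S_j).\tag{15}$$

The $S_j$ are connected sets of cells of $\Lambda$ that do not touch one another. The activity $\zeta(S)$ is the sum (14) restricted to $\bigcup_iX_i=S$. It is translation invariant and independent of $\Lambda$.

At most $(26e)^k<71^k$ connected sets of $k$ cells contain a given cell. Take $\kappa=24$ in Lemma 3. Then

$$\sum_{X\ni0,\ \text{connected}}|X|\,e^{-12|X|}\le1,\tag{16}$$

where $0$ is a fixed cell.

In $\zeta(S)$ we have $|\mathbf X|\ge|S|$, so half of the decay (12) supplies a factor $e^{-12|S|}$. We use the other half to sum over the $X_i$ along each cycle of $\pi$. The first set of a cycle contains one of the $|S|$ cells of $S$, and each following set contains a cell of its predecessor. By (16), a cycle of length $k$ contributes at most $|S|A^k$.

For one species,

$$\sum_n\frac{(A|z|)^n}{n!}\sum_\pi|S|^{\text{cycles}(\pi)}=(1-A|z|)^{-|S|}.$$

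With $z_0=1/(2A)$ we obtain

$$|\zeta(S)|\le\big(4e^{-12}\big)^{|S|}\qquad\text{for }w\in\mathcal W,\ |z_\sigma|\le z_0.\tag{17}$$

This estimate also shows that the series above converge absolutely and that $\zeta(S)$ is holomorphic. At most $27|S|$ cells touch $S$, so

$$\sum_{S'\text{ touching }S}|\zeta(S')|\,e^{2|S'|}\le27|S|\sum_{k\ge1}\big(284\,e^{-10}\big)^k\le|S|.\tag{18}$$

Inequality (18) is the hypothesis of the Kotecký-Preiss theorem [19]. That theorem states that $\Xi_\Lambda\ne0$, and that $\ln\Xi_\Lambda$ is a sum of weights $\Psi(\mathcal K)$ over the clusters $\mathcal K$ of polymers in $\Lambda$. It also gives $\sum|\Psi(\mathcal K)|e^{|\mathcal K|}\le1$ for the clusters touching a given cell, where $|\mathcal K|$ is the total size of the polymers in $\mathcal K$. The weights are holomorphic in our parameters.

Clusters that cross the walls thus give only a surface term, and uniformly

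$$\frac{\ln\Xi_\Lambda}{\mathrm{vol}(\Lambda)}\longrightarrow\beta P=\frac1{d^3}\sum_{\mathcal K:\ 0\in\operatorname{supp}\mathcal K}\frac{\Psi(\mathcal K)}{|\operatorname{supp}\mathcal K|}.$$

The limit is holomorphic and bounded by $d^{-3}$. Cauchy's inequalities give (4). This proves Theorem 1. ∎

The densities $z_\sigma\partial_{z_\sigma}(\beta P)$ have an invertible linear part in $(z_1,z_2)$. The pressure is therefore also analytic in $\alpha$ at fixed, small densities.

## Case $\alpha\simeq\alpha_c$ revisited: the third coefficient

We now compare with [7] at $1/a=0$. Unlike Theorem 1, this section uses the harmonic regulator and the hyperspherical separation of the three-body problem, which we take as established [1,7,20].

Set $M=2m_1+m_2$, $\lambda_t^2=2\pi\beta\hbar^2/M$ and $B_{2,1}=(m_r/M)^{3/2}b_{2,1}$, where $m_r$ is the reduced mass. We recall from [7] the following facts, valid near $\alpha_c$.

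- The critical channel is threefold degenerate. Its exponent $s$ is real below $\alpha_c$ and imaginary above, and $s^2$ is analytic in $\alpha$ with a simple zero at $\alpha_c$.
- All the other channels have exponents $s_j>1$.
- Without a core, these other channels contribute a function $B^{\ne}(\alpha)$, and $B_c\equiv B^{\ne}(\alpha_c)+3\simeq1.7153$.

The function $B^{\ne}$ is analytic at $\alpha_c$.[^1]

**Theorem 2.** *Fix the shape of the core, and let $L=\ln(\lambda_t^2/r_0^2)\to\infty$ with $sL$ in a compact subset of $\mathbb R\cup i(-2\pi,2\pi)$. Then, uniformly,*

$$B_{2,1}=B_c-\frac{3s}2\coth\frac{sL}2+O(L^{-2}).\tag{19}$$

The leading term reproduces the scaling law found in [7]. The addition is that it holds, with this error, for every core covered by Theorem 1.

*Proof.* First take a core that excludes hyperradii $R\le R_0$, and put $y=2\sqrt\pi R_0/\lambda_t$. In a trap of frequency $\omega$, the levels of a channel are the zeros in $E$ of the Whittaker function $W_{k,s/2}(M\omega R_0^2/\hbar)$, with $k=E/2\hbar\omega$.

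Multiply this function by $\Gamma(\frac{1+s'}2-k)$, whose poles form the reference ladder $(s'+1+2q)\hbar\omega$. As $\omega\to0$, the product becomes proportional to $p^{s'/2}K_s(y\sqrt p)$, with $p=-\beta E$ ([21], formula 13.3.3). By the argument principle, the channel partition function minus that of the ladder tends to $s'/2+\Phi(s,y)$, where

$$\Phi(s,y)=\frac1{2\pi i}\int e^p\,\partial_p\ln K_s(y\sqrt p)\,dp.\tag{20}$$

The contour goes counterclockwise around the negative axis and the zeros of $K_s$. For real $s>0$ there are no zeros, and collapsing the contour gives $\Phi=-s/2-I(s,y)$, with

$$I(s,y)=\frac2{\pi^2}\int_0^\infty\frac{e^{-x^2/y^2}\,dx}{x\,[J_s^2(x)+Y_s^2(x)]}.$$

The reference ladder of the critical channel has $s'=2$ [7]. Hence

$$B_{2,1}=B^{\ne}(\alpha)+3+3\Phi(s,y)-\sum_jI(s_j,y).\tag{21}$$

The sum runs over all non-critical channels with their multiplicities, including those insensitive to the binary interaction. It commutes with the limit $\omega\to0$, because by the Feynman-Kac formula each core correction grows monotonically as $\omega$ decreases.

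For $s>1/2$, $x(J_s^2+Y_s^2)$ is decreasing ([22], §13.74). Rescaling $x$ gives $I(s_j,y)\le y\,I(s_j,1)$ for $y\le1$. The sum $\sum_jI(s_j,1)$ is bounded near $\alpha_c$. To see this, use (21) at $y=1$, and bound $B_{2,1}$ from below by its value for a larger fixed core, which is continuous by Theorem 1. The last term of (21) is therefore $O(y)$.

It remains to evaluate $\Phi$. Let $L_0=\ln(4/y^2)$, with $sL_0$ restricted as in the theorem. The series of $K_s$ gives, uniformly as $s\to0$ and for $y\le|x|\le1$,

$$K_s(x)=\frac{\sqrt{\Gamma(1+s)\Gamma(1-s)}}{s}\,\sinh\Big[\frac s2\Big(\ln\frac4{x^2}+\gamma_s\Big)\Big]+O(|x|^2L_0),\tag{22}$$

where $\gamma_s=s^{-1}\ln[\Gamma(1+s)/\Gamma(1-s)]$ is bounded. The same error bound holds after applying $x\partial_x$.

The zeros of $K_s$ are bound states, so they require imaginary $s$ and $0<x<|s|$. Since $|s|L_0$ stays below $2\pi$, Eq. (22) excludes zeros with $x\ge y$. We may thus take as contour the circle $|p|=1$ and the two sides of the cut. For $1\le|p|\le L_0$, Eq. (22) gives

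$$p\,\partial_p\ln K_s(y\sqrt p)=-\frac s2\coth\frac{sL_0}2+O\!\left(\frac{1+|\ln p|}{L_0^2}\right).$$

On the rest of the cut, the Wronskian of $K_s(ix)$ with its complex conjugate implies $|K_s(ix)|\,|xK_s'(ix)|\ge\pi/2$. Hence $|p\,\partial_p\ln K_s|\le|xK_s'(ix)|^2/\pi\le C(1+x)$, and this part of (20) is exponentially small in $L_0$.

It follows that $\Phi=-\frac s2\coth\frac{sL_0}2+O(L_0^{-2})$. Since $B^{\ne}(\alpha)-B^{\ne}(\alpha_c)=O(s^2)$, Eq. (21) gives (19) with $L_0$ in place of $L$.

Finally, by (1), a general core lies between two hyperradial cores whose radii are constant multiples of $r_0$. Enlarging the core lowers the three-body partition function and leaves the one- and two-body ones unchanged. So $B_{2,1}$ lies between the two corresponding values. Both have $L_0=L+O(1)$, and such a shift changes $s\coth(sL/2)$ by only $O(L^{-2})$. ∎

The hard-core coefficient thus obeys the same scaling law as the zero-range coefficient $\bar B_{2,1}$ of [7]. Their regularity, however, differs. Let $E_{\rm glob}$ be the energy that encodes the three-body parameter in [7].

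**Proposition.** *At any fixed $\beta E_{\rm glob}$, the Taylor series of $\bar B_{2,1}$ at $\alpha_c$ has zero radius of convergence.*

*Proof.* For $0<s<1$, the result of [7] can be written

$$\bar B_{2,1}=B^{\ne}+\frac3\pi\int_0^\infty d\varepsilon\,\beta e^{-\beta\varepsilon}\operatorname{Im}\ln\sinh\frac{s(x+i\pi)}2,\qquad x=\ln\frac{\varepsilon}{E_{\rm glob}}.$$

It is shown there that one may expand in $s$ under the integral. We use

$$\ln\frac{\sinh Z}Z=\sum_{k\ge1}\frac{(-1)^{k+1}\zeta(2k)}{k\pi^{2k}}Z^{2k},$$

where $\zeta$ is now Riemann's function, together with

$$h(\xi)\equiv\frac1\pi\int_0^\infty d\varepsilon\,\beta e^{-\beta\varepsilon}e^{\xi x}\sin\pi\xi=\frac{\xi\,(\beta E_{\rm glob})^{-\xi}}{\Gamma(1-\xi)}.$$

For $k\ge1$, the coefficient of $s^{2k}$ in $\bar B_{2,1}-B^{\ne}$ is then

$$\frac{3(-1)^{k+1}\zeta(2k)}{k\,(2\pi)^{2k}}\,h^{(2k)}(0).\tag{23}$$

For $k=1,2$ this reproduces the two terms given in [7].

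Convergence for some $s\neq0$ would require $|h^{(2k)}(0)|\le C^k$. The entire function $h(\xi)+h(-\xi)$ would then grow at most exponentially. But at large half-integers $\xi$, $|h(\xi)|=\Gamma(1+\xi)(\beta E_{\rm glob})^{-\xi}/\pi$ grows factorially, while $h(-\xi)\to0$. This is a contradiction. Since $B^{\ne}$ is analytic and $s^2$ is an analytic local coordinate for $\alpha$, the claim follows. ∎

## Conclusion

In a Fermi mixture with contact interactions and a three-body hard core, all the cluster coefficients are analytic in the mass ratio, at every temperature and scattering length. So is their sum at small fugacities. The infinite slopes of the scale-invariant model and the essential singularity of the one-parameter model both disappear with a finite core. No four- or five-body interaction is needed for this. The statistics entered the proof of Theorem 1 only through $|\operatorname{sgn}\pi|=1$, so it also holds when either species is bosonic.

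The fugacity domain is not uniform in the core size. At unitarity, for a fixed core shape, a fixed range of $\alpha$ and $\lambda_t\ge r_0$, following the constants gives $z_0\ge c\,e^{-C\lambda_t^2/r_0^2}$. Above $\alpha_c$ an exponential of this kind cannot be avoided in (4), because $b_{2,1}$ contains the Boltzmann factor of a trimer bound by an energy proportional to $\hbar^2/Mr_0^2$. Our result says nothing about the degenerate gas, and it leaves open the crossover functions of the fourth and higher coefficients.

[^1]: In [7], $B^{\ne}$ is a sum over $l$ of integrals over real $S$ of $\ln[\Lambda_l(iS)/\cos\nu]$, where $\sin\nu=\alpha/(1+\alpha)$. For $l=1$ the argument is multiplied by $(S^2+4)/(S^2+s^2)$. One has $\Lambda_l(iS)-\cos\nu=\int_{-1}^1du\,P_l(u)\sinh(S\vartheta)/[\sin\vartheta\sinh(\pi S)]$, with $\cos\vartheta=u\sin\nu$. The factor multiplying the Legendre polynomial is holomorphic in $u$ near $[-1,1]$. The integral therefore decays exponentially in $l$ and $|S|$, uniformly for complex $\alpha$ near $\alpha_c$. No argument of a logarithm vanishes at $\alpha_c$, and analyticity follows.

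## References

1. X.-J. Liu, H. Hu and P. D. Drummond, Phys. Rev. Lett. **102**, 160401 (2009).
2. S. Nascimbène *et al.*, Nature **463**, 1057 (2010).
3. V. Efimov, Nucl. Phys. A **210**, 157 (1973).
4. Y. Castin, C. Mora and L. Pricoupenko, Phys. Rev. Lett. **105**, 223201 (2010).
5. B. Bazak and D. S. Petrov, Phys. Rev. Lett. **118**, 083002 (2017).
6. K. M. Daily and D. Blume, Phys. Rev. A **85**, 013609 (2012).
7. C. Gao, S. Endo and Y. Castin, EPL **109**, 16003 (2015); arXiv:1412.1974.
8. S. Endo and Y. Castin, J. Phys. A **49**, 265301 (2016); C. R. Physique **23**, 41 (2022).
9. D. B. Kaplan, J.-W. Lee, D. T. Son and M. A. Stephanov, Phys. Rev. D **80**, 125005 (2009).
10. J. Ginibre, J. Math. Phys. **6**, 238 (1965); D. Ueltschi, arXiv:math-ph/0304003; S. Poghosyan and D. Ueltschi, J. Math. Phys. **50**, 053509 (2009).
11. G. Basti, C. Cacciapuoti, D. Finco and A. Teta, arXiv:2107.07188; D. Ferretti and A. Teta, arXiv:2403.12594.
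12. J. von Stecher, J. Phys. B **43**, 101002 (2010).
13. S. Albeverio, R. Høegh-Krohn and L. Streit, J. Math. Phys. **18**, 907 (1977).
14. T. Kato, *Perturbation Theory for Linear Operators* (Springer, 1976), Chaps. VII and IX.
15. J. L. Lebowitz and O. Penrose, Commun. Math. Phys. **11**, 99 (1968); O. Penrose and J. L. Lebowitz, *ibid.* **39**, 165 (1974).
16. M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. (de Gruyter, 2011).
17. T. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988); M. Takeda, Osaka J. Math. **26**, 605 (1989).
18. J. E. Cohen, S. Friedland, T. Kato and F. P. Kelly, Linear Algebra Appl. **45**, 55 (1982); B. Simon, *Trace Ideals and Their Applications* (AMS, 2005), Chap. 1; C. A. McCarthy, Israel J. Math. **5**, 249 (1967).
19. R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
20. Y. Castin and F. Werner, Can. J. Phys. **91**, 382 (2013).
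21. M. Abramowitz and I. A. Stegun, *Handbook of Mathematical Functions* (Dover, 1972).
22. G. N. Watson, *A Treatise on the Theory of Bessel Functions* (Cambridge, 1944).
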